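\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathcal P}
\newcommand{\PP}{\widetilde{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Further symmetries of contacts of lattice paths\\ between two boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A19; Secondary 05A15, 05B35, 05E05}
\keywords{lattice path, contact, Tutte polynomial, dual Grothendieck polynomial, recording tableau, inversion}

\begin{abstract}
Elizalde and Rubey proved that, on lattice paths between two boundaries, the numbers of east steps shared with the upper and with the lower boundary are symmetrically distributed. We strengthen this theorem by also counting the shared north steps. When each excursion away from a boundary receives a suitable weight, the generating polynomial is symmetric in the two variables for east steps and, independently, in the two variables for north steps. This contains both equidistribution theorems of Elizalde and Rubey, gives them a common proof, and extends to $k$-tuples of paths. We also show that the weight of an excursion is forced.

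For paths with south steps, we give a necessary and sufficient condition for noncommuting step weights to be compatible with the symmetry. It recovers the known refinement by the descent set. It also shows that one may fix the whole RSK recording tableau of the sequence of heights, or its number of inversions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A lattice path confined between two walls is a basic object of enumerative combinatorics, and a standard model for a polymer in a channel. In both settings one wants to know how often the path runs along each wall. The two walls may have unrelated shapes, so there is no obvious reason for them to be interchangeable.

Nevertheless, Emeric Deutsch~\cite{De} found an involution on Dyck paths that exchanges the number of returns with the height of the first peak. Sergi Elizalde and Martin Rubey~\cite{ER} showed that the same phenomenon occurs between any two boundaries made of north and east steps: the numbers of east steps on the upper and on the lower boundary have a symmetric joint distribution. Their theorem holds for paths with south steps at prescribed positions, and it has a version for tuples of non-crossing paths. They obtained a second equidistribution, involving north steps, from the work of Joseph Bonin, Anna de Mier and Marc Noy~\cite{BMN} on Tutte polynomials of lattice path matroids. They pointed out that they had no uniform proof of the two results, and that the obvious common generalization is false.

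The first of these symmetries is also known in another language. Tuples of non-crossing paths are reverse plane partitions of a skew shape. Counting them by shared east steps gives the dual stable Grothendieck polynomials of Thomas Lam and Pavlo Pylyavskyy~\cite{LP}. These symmetric functions were refined by Pavel Galashin, Darij Grinberg and Gaku Liu~\cite{GGL}, and deformed by Damir Yeliussizov~\cite{Ye}. The closest result to ours that we know is due to Byung-Hak Hwang, Jihyeug Jang, Jang Soo Kim, Minho Song and U-Keun Song~\cite{HJKSS}, whose version has a parameter for each row and each column. See \cite{GZ,IMS,AY} for approaches through vertex models, free fermions and determinants. In this family, the space between two consecutive paths carries a single variable.

We improve the theorem of Elizalde and Rubey in two directions. In Section~\ref{sec:four} we give that space two variables, one for east steps and one for north steps, and we prove that the two sets of variables can be permuted independently. This includes all the symmetries of north-east paths mentioned above, and the proof uses none of them. Section~\ref{sec:forced} gives a converse.

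In Section~\ref{sec:south} we allow south steps and ask what information about a path can be fixed without destroying the symmetry. We answer this for weights that are ordered products in a ring, in the spirit of the noncommutative Schur functions of Sergey Fomin and Curtis Greene~\cite{FG}. Section~\ref{sec:applications} has applications to Tutte polynomials, recording tableaux and inversions. Unlike those in~\cite{ER}, our proofs are algebraic, and we do not construct involutions.

\section{Statement of main results}\label{sec:statement}

Unless we say otherwise, paths go from $(0,0)$ to $(n,m)$ with steps $N=(0,1)$ and $E=(1,0)$. We write $P\ge Q$ if $P$ is weakly above $Q$. Fix $T\ge B$, and let $\P(T,B)$ be the set of paths $P$ with $T\ge P\ge B$. Following~\cite{ER}, we count four kinds of \emph{contacts} of $P$:
\begin{itemize}
\item $t(P)$ and $b(P)$ are the numbers of east steps shared with $T$ and with $B$ (\emph{top} and \emph{bottom} contacts);
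\item $\ell(P)$ and $r(P)$ are the numbers of north steps shared with $T$ and with $B$ (\emph{left} and \emph{right} contacts).
\end{itemize}
Writing $\sim$ for equality of joint distributions, Theorems~2.1 and~2.2 of~\cite{ER} say that
\begin{equation}\label{eq:ER}
(t,b)\sim(b,t)\qquad\text{and}\qquad(b,\ell)\sim(t,r)
\end{equation}
over $\P(T,B)$. In general $(t,b,\ell)\not\sim(b,t,r)$.

To treat all four contacts at once we need one more statistic. Cut two paths $P\ge Q$ at all their common lattice points. Each piece is either a shared step, or a pair of different subpaths that meet only at their ends. We call a piece of the second kind an \emph{excursion}, and we let $e(P,Q)$ be the number of excursions.

\begin{theorem}\label{thm:four}
The polynomial
\[
F(\alpha,\beta;\gamma,\delta)=\sum_{P\in\P(T,B)}
\alpha^{t(P)}\beta^{b(P)}\gamma^{\ell(P)}\delta^{r(P)}
(\alpha+\gamma-\alpha\gamma)^{e(T,P)}(\beta+\delta-\beta\delta)^{e(P,B)}
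\]
satisfies $F(\alpha,\beta;\gamma,\delta)=F(\beta,\alpha;\gamma,\delta)=F(\alpha,\beta;\delta,\gamma)$.
\end{theorem}

For example, the three paths between $T=NEE$ and $B=EEN$ give
\[
F=(\alpha^2+\alpha\beta+\beta^2)\gamma\delta+\alpha\beta(\alpha+\beta)(\gamma+\delta-2\gamma\delta)+\alpha^2\beta^2(1-\gamma)(1-\delta).
\]
The weight $\alpha+\gamma-\alpha\gamma$ equals $1$ when $\alpha=1$ or $\gamma=1$. Thus the two statements in~\eqref{eq:ER} are the special cases $F(\alpha,\beta;1,1)=F(\beta,\alpha;1,1)$ and $F(1,\beta;\gamma,1)=F(\beta,1;1,\gamma)$.

Let $\P^k(T,B)$ be the set of tuples $\mathbf P=(P_1,\dots,P_k)$ with $T=P_0\ge P_1\ge\dots\ge P_k\ge P_{k+1}=B$. For $0\le i\le k$, let $h_i$ and $v_i$ count the east and the north steps shared by $P_i$ and $P_{i+1}$, and let $e_i=e(P_i,P_{i+1})$.

\begin{theorem}\label{thm:four-k}
The polynomial
\[
\sum_{\mathbf P\in\P^k(T,B)}\ \prod_{i=0}^k\alpha_i^{h_i}\gamma_i^{v_i}(\alpha_i+\gamma_i-\alpha_i\gamma_i)^{e_i}
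\]
is symmetric in $\alpha_0,\dots,\alpha_k$ and, separately, in $\gamma_0,\dots,\gamma_k$.
\end{theorem}

Setting every $\gamma_i$ to $1$ gives \cite[Theorem~2.3]{ER}. Setting all variables except $\alpha_k$ and $\gamma_0$ to $1$ gives \cite[Theorem~2.4]{ER}. We will prove a refinement with a further parameter for each horizontal and each vertical line of the grid.

No other choice of nonzero excursion weights works, even if one only asks to exchange the two boundaries as a whole.

\begin{theorem}\label{thm:forced}
Let $(\alpha,\gamma,\rho)\ne(\beta,\delta,\sigma)$ be two triples of nonzero elements of a field. The sum
\begin{equation}\label{eq:general}
\sum_{P\in\P(T,B)}\alpha^{t(P)}\gamma^{\ell(P)}\rho^{e(T,P)}\,\beta^{b(P)}\delta^{r(P)}\sigma^{e(P,B)}
\end{equation}
is invariant under exchanging the triples, for all $n$, $m$ and $T\ge B$, if and only if $\rho=\alpha+\gamma-\alpha\gamma$ and $\sigma=\beta+\delta-\beta\delta$.
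\end{theorem}

Finally, we allow south steps in $P$, but not in the boundaries. Let $T_i$ and $B_i$ be the heights of the $i$-th east steps of $T$ and $B$. We identify a path with the word $p_1\dots p_n$ of heights of its east steps. The set $\PP(T,B)$ of paths with north, east and south steps then consists of all integer words with $B_i\le p_i\le T_i$. The $i$-th step is a top contact if $p_i=T_i$, a bottom contact if $p_i=B_i$, and \emph{free} if it is neither. By \cite[Theorem~3.1]{ER}, the pair $(t,b)$ remains symmetric if one fixes the descent set $\{i:p_i>p_{i+1}\}$ and the sequence of heights of the free steps. Theorem~\ref{thm:ring} below contains that result, and it also yields the following.

\begin{theorem}\label{thm:RSK}
Consider the paths in $\PP(T,B)$ whose free steps have a given multiset of heights. The distribution of $(t,b)$ is symmetric
\begin{enumerate}
\item over those for which $p_1\dots p_n$ has a given RSK recording tableau;
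\item over those with a given number of inversions, that is, of pairs $i<j$ with $p_i>p_j$.
\end{enumerate}
\end{theorem}

The recording tableau determines the descent set and much more, for instance the length of a longest weakly increasing subsequence of every factor $p_i\dots p_j$. In neither part can the multiset be replaced by the sequence; see Section~\ref{sec:limits}.

\section{The symmetry of the four contacts}\label{sec:four}

In this section we prove a refinement of Theorem~\ref{thm:four-k}. Attach an indeterminate $z_s$ to the horizontal line at height $s$, for $0<s<m$, and an indeterminate $w_j$ to the vertical line with abscissa $j$, for $0<j<n$. A \emph{cell} is a unit square of the grid.

\begin{definition}\label{def:W}
Let $P\ge Q$. Give each cell $c$ between $P$ and $Q$, with northeast corner $(j,s)$, the two labels
\[
\xi(c)=\begin{cases}x&\text{if the top side of $c$ is on $P$,}\\ z_s&\text{otherwise,}\end{cases}
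\qquad
\eta(c)=\begin{cases}y&\text{if the right side of $c$ is on $Q$,}\\ w_j&\text{otherwise.}\end{cases}
\]
Define $W_{P,Q}(x,y)=\prod_c\bigl(\xi(c)+\eta(c)\bigr)$. If $P\not\ge Q$, let $W_{P,Q}(x,y)=0$.
\end{definition}

\begin{theorem}\label{thm:refined}
The polynomial
\[
Z_{T,B}=\sum_{\mathbf P\in\P^k(T,B)}\ \prod_{i=0}^kW_{P_i,P_{i+1}}(x_i,y_i)
\]
is symmetric in $x_0,\dots,x_k$ and, separately, in $y_0,\dots,y_k$.
\end{theorem}

\begin{remark}\label{rem:known}
If all $y_i$ and $w_j$ are $0$, then $x_i$ has exponent $n-h_i$, and $z_s$ counts the horizontal edges at height $s$ between $T$ and $B$ that lie on none of $P_0,\dots,P_{k+1}$. This case is \cite[Theorem~5.1]{ER}, and equivalently the main theorem of~\cite{GGL}. If only the $y_i$ are $0$, then $Z_{T,B}$ is the generating polynomial of marked reverse plane partitions in~\cite{HJKSS}, up to the names and signs of the parameters.
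\end{remark}

Let $W(x,y)$ be the square matrix with entries $W_{P,Q}(x,y)$, indexed by all paths from $(0,0)$ to $(n,m)$. Then $Z_{T,B}$ is the $(T,B)$ entry of $W(x_0,y_0)\cdots W(x_k,y_k)$. We will split each of these matrices into two commuting factors.

\subsection{The weight of an excursion}

Definition~\ref{def:W} favors the northeast corner of a cell. The next description does not.

\begin{lemma}\label{lem:excursion}
For $P\ge Q$, the polynomial $W_{P,Q}(x,y)$ is a product over the excursions of $P$ and $Q$. An excursion from $(j_0,s_0)$ to $(j_1,s_1)$ contributes
\[
(x+y)\prod_{j_0<j<j_1}(x+w_j)\prod_{s_0<s<s_1}(z_s+y)\prod_{(j,s)}(z_s+w_j),
\]
where the last product is over the lattice points strictly inside the excursion.
\end{lemma}

\begin{proof}
Every cell between $P$ and $Q$ lies in exactly one excursion. Each column of an excursion has one cell with its top side on $P$, and each row has one cell with its right side on $Q$. The only cell with both properties is the one with northeast corner $(j_1,s_1)$. These cells give the first three factors.

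The northeast corner of a cell below $P$ lies on $P$ only if the top side of the cell does. Likewise, the northeast corner of a cell above $Q$ lies on $Q$ only if the right side does. Hence the northeast corners of the remaining cells are exactly the lattice points strictly inside the excursion.
\end{proof}

\subsection{Factoring the matrix $W$}

\begin{lemma}\label{lem:factor1}
We have $W(x,0)\,W(0,y)=W(x,y)$.
\end{lemma}

\begin{proof}
The $(T,B)$ entries of both sides vanish unless $T\ge B$, so assume $T\ge B$. Let $\xi(c)$ and $\eta(c)$ be the labels that define $W_{T,B}(x,y)$, and let $P\in\P(T,B)$. Each cell $c$ between $T$ and $B$ contributes one factor to $W_{T,P}(x,0)W_{P,B}(0,y)$.
\begin{itemize}
\item Suppose that $c$ is above $P$. If its right side is on $P$, the factor is $\xi(c)$. Otherwise its right side is not on $B$ either, and the factor is $\xi(c)+\eta(c)$.
\item Suppose that $c$ is below $P$. If its top side is on $P$, the factor is $\eta(c)$. Otherwise its top side is not on $T$ either, and the factor is $\xi(c)+\eta(c)$.
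\end{itemize}

Consider the directed graph formed by all steps of paths in $\P(T,B)$. For each cell $c$ between $T$ and $B$, give its top side and its right side the weights
\[
\frac{\eta(c)}{\xi(c)+\eta(c)}\qquad\text{and}\qquad\frac{\xi(c)}{\xi(c)+\eta(c)},
\]
respectively. Give every other step weight $1$. By the two cases above, the product of the weights along $P$ is
\[
\frac{W_{T,P}(x,0)\,W_{P,B}(0,y)}{W_{T,B}(x,y)}.
\]

A vertex has two incoming steps precisely when it is the northeast corner of a cell between $T$ and $B$, and then their weights add up to $1$. Every other vertex, except the origin, has one incoming step, of weight $1$. By induction on $j+s$, the paths from the origin to any vertex $(j,s)$ have total weight $1$. For the vertex $(n,m)$, this is the claim.
\end{proof}

\begin{lemma}\label{lem:factor2}
We have $W(0,y)\,W(x,0)=W(x,y)$.
\end{lemma}

\begin{proof}
Let $P^*$ be the image of $P$ under the half-turn $(j,s)\mapsto(n-j,m-s)$. This map reverses the order on paths and sends excursions to excursions. Let $W^*$ be obtained from $W$ by replacing each $z_s$ with $z_{m-s}$ and each $w_j$ with $w_{n-j}$. Lemma~\ref{lem:excursion} shows that $W_{P,Q}(x,y)=W^*_{Q^*,P^*}(x,y)$. Applying Lemma~\ref{lem:factor1} to $W^*$, we get
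\[
\sum_PW_{T,P}(0,y)W_{P,B}(x,0)=\sum_PW^*_{B^*,P^*}(x,0)W^*_{P^*,T^*}(0,y)=W^*_{B^*,T^*}(x,y)=W_{T,B}(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Let $A(x)=W(x,0)$. Two different paths $P\ge Q$ have at least one excursion, so $W(-y,y)$ is the identity matrix by Lemma~\ref{lem:excursion}. Lemma~\ref{lem:factor1} then gives $W(0,y)=A(-y)^{-1}$. Hence Lemmas~\ref{lem:factor1} and~\ref{lem:factor2} say that
\[
W(x,y)=A(x)A(-y)^{-1}=A(-y)^{-1}A(x).
\]
Since $x$ and $y$ are independent indeterminates, any two values of $A$ commute. Therefore
\begin{equation}\label{eq:product}
W(x_0,y_0)\cdots W(x_k,y_k)=\prod_{i=0}^kA(x_i)\prod_{i=0}^kA(-y_i)^{-1},
\end{equation}
and the order of the factors on the right is irrelevant. Taking the $(T,B)$ entry proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:four} and~\ref{thm:four-k}]
Set $z_s=1$, $w_j=0$, $x_i=1/\alpha_i$ and $y_i=1/\gamma_i-1$. By Lemma~\ref{lem:excursion}, an excursion of $P_i$ and $P_{i+1}$ with $a$ columns and $d$ rows contributes $(\alpha_i+\gamma_i-\alpha_i\gamma_i)\alpha_i^{-a}\gamma_i^{-d}$. Together these excursions occupy $n-h_i$ columns and $m-v_i$ rows. So the polynomial in Theorem~\ref{thm:four-k} is $Z_{T,B}\prod_i\alpha_i^n\gamma_i^m$, which has the required symmetries. Theorem~\ref{thm:four} is the case $k=1$.
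\end{proof}

\begin{remark}
Inversion relations similar to $W(x,0)W(0,-x)=1$ appear in~\cite{GZ}. Equation~\eqref{eq:product} also identifies $Z_{T,B}$ in terms of the symmetric function $g$ of~\cite{HJKSS} from Remark~\ref{rem:known}. The matrix $A(x)$ is unitriangular and $A(0)=1$, so $\log A(x)=\sum_{d\ge1}\Lambda_dx^d$ with commuting matrices $\Lambda_d$. The product~\eqref{eq:product} is then the exponential of $\sum_d\Lambda_d\sum_i(x_i^d-(-y_i)^d)$. Thus $Z_{T,B}$ is the supersymmetric specialization of $g$, in which the $d$-th power sum is replaced by $\sum_i(x_i^d-(-y_i)^d)$. In this language, we have shown that this specialization counts the same tuples of paths as $g$ does, by all four kinds of contacts.
\end{remark}

\section{The weight of an excursion is forced}\label{sec:forced}

The converse needs only three Young diagrams.

\begin{proof}[Proof of Theorem~\ref{thm:forced}]
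The condition is sufficient by Theorem~\ref{thm:four}. For necessity, put
\[
(X_0,Y_0,S_0)=\Bigl(\frac1\alpha,\frac1\gamma,\frac\rho{\alpha\gamma}\Bigr),\qquad
(X_1,Y_1,S_1)=\Bigl(\frac1\beta,\frac1\delta,\frac\sigma{\beta\delta}\Bigr),\qquad
\kappa_i=X_i+Y_i-S_i.
\]
We have to show that $\kappa_0=\kappa_1=1$.

Divide~\eqref{eq:general} by $(\alpha\beta)^n(\gamma\delta)^m$. Each term becomes a product over excursions. An excursion with $a$ columns and $d$ rows contributes $S_iX_i^{a-1}Y_i^{d-1}$, where $i=0$ above $P$ and $i=1$ below $P$. Insert an additional factor $\zeta$ for each lattice point strictly inside an excursion.

Let $T$ and $B$ enclose the Young diagram of a partition $\lambda$, in English notation. A path then corresponds to the partition $\mu\subseteq\lambda$ formed by the cells above it. Let $\Delta_\lambda(\zeta)$ be the weighted sum over paths, minus the same sum with the indices $0$ and $1$ exchanged. By hypothesis, $\Delta_\lambda(1)=0$. The contributions of $\mu=\emptyset$ and $\mu=\lambda$ to $\Delta_\lambda$ cancel each other, so we ignore them.

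For $\lambda=(2,1)$, the partitions $(1)$, $(2)$ and $(1,1)$ have total weight $S_0S_1(S_1+X_0+Y_0)$. Hence $\Delta_\lambda=S_0S_1(\kappa_0-\kappa_1)$, and $\kappa_0$ and $\kappa_1$ have a common value $\kappa$. Apply Theorem~\ref{thm:refined} with $k=1$, $z_s=\kappa$, $w_j=0$, $x_i=X_i$ and $y_i=Y_i-\kappa$. By Lemma~\ref{lem:excursion}, it gives $\Delta_\lambda(\kappa)=0$ for every $\lambda$. Suppose for contradiction that $\kappa\ne1$.

For $\lambda=(3,2)$, the polynomial $\Delta_\lambda$ has degree at most one and two roots, so it is zero. Its coefficient of $\zeta$ comes only from $\mu=(2,2)$ and equals $S_0S_1(X_0Y_0-X_1Y_1)$. So $X_0Y_0$ and $X_1Y_1$ have a common value $\pi\ne0$.

For $\lambda=(4,3)$, the partitions whose weights involve $\zeta$ are the following.
\[
\begin{array}{c|cccccc}
\mu&(3,3)&(2,2)&(3,2)&(4,2)&(1)&(1,1)\\ \hline
\text{weight}/(S_0S_1\pi)&X_0\zeta^2&\pi\zeta&X_0S_1\zeta&X_0^2\zeta&X_1^2\zeta&X_1Y_0\zeta
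\end{array}
\]
Since $S_1=X_1+Y_1-\kappa$, the sum of the second row is $X_0(\zeta^2-\kappa\zeta)$ plus an expression that is symmetric in the two indices. Therefore
\[
0=\Delta_\lambda(1)-\Delta_\lambda(\kappa)=S_0S_1\pi(X_0-X_1)(1-\kappa).
\]
It follows that $X_0=X_1$, then that $Y_0=Y_1$, and then that $S_0=S_1$. This contradicts the assumption that the two triples differ.
\end{proof}

\section{The symmetry $(t,b)\sim(b,t)$ with south steps}\label{sec:south}

In this section we let the columns be indexed by any finite set $C$ of positive integers. A \emph{region} on $C$ is a pair of weakly increasing integer sequences $(B_i)_{i\in C}$ and $(T_i)_{i\in C}$ with $0\le B_i\le T_i$. The set $\PP(T,B)$, contacts and free steps are defined as in Section~\ref{sec:statement}. A region is a \emph{rectangle} if both sequences are constant, and then its \emph{height} is $T_i-B_i$.

Let $R$ be a ring with identity, not necessarily commutative. Fix elements $u_i$ and $u_{i,s}$ of $R$ for all $i,s\ge1$. We write $[f,g]=fg-gf$.

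\begin{definition}
Give the east step of $P\in\PP(T,B)$ in column $i$ the weight $u_i$ if it is a contact, and $u_{i,p_i}$ if it is free. Let $\wt(P)$ be the product of these weights in \emph{reading order}: from the lowest step to the highest, and from left to right among steps of equal height. With central variables $\alpha$ and $\beta$, define
\[
G_{T,B}(\alpha,\beta)=\sum_{P\in\PP(T,B)}\alpha^{t(P)}\beta^{b(P)}\wt(P)\ \in R[\alpha,\beta].
\]
\end{definition}

\begin{definition}
A sequence $(u'_i)_{i\ge1}$ in $R$ is \emph{compatible} if, for all $i<k$, we have $[u_i,u'_k]=[u'_i,u_k]$, and this element commutes with $u_j$ and $u'_j$ whenever $i<j<k$.
\end{definition}

\begin{theorem}\label{thm:ring}
The following are equivalent:
\begin{enumerate}
\item $G_{T,B}(\alpha,\beta)=G_{T,B}(\beta,\alpha)$ for every region, on every set of columns;
\item this equality holds for every rectangle of height at most two with at most three columns;
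\item the sequence $(u_i)_{i\ge1}$ and all the sequences $(u_{i,s})_{i\ge1}$ are compatible.
\end{enumerate}
\end{theorem}

To prove it, adjoin to $R[\alpha,\beta]$ central variables $\eps_1,\eps_2,\dots$ with $\eps_i^2=0$. They ensure that no column is used twice. For a finite set $I$ of columns, let $\eps_I=\prod_{i\in I}\eps_i$ and
\[
U_I(\alpha)=\prod_{i\in I}(1+\alpha\eps_iu_i),\qquad V_{I,s}=\prod_{i\in I}(1+\eps_iu_{i,s}).
\]
All products are taken in increasing order of the index. These elements are invertible, because $(1+\eps_if)^{-1}=1-\eps_if$.

\subsection{Rectangles}

The next lemma is a square-free variant of the Rule of Three of Jonah Blasiak and Sergey Fomin~\cite[Theorem~1.1]{BF3}. The case of a single sequence goes back to Anatol Kirillov~\cite{Ki} and to~\cite{BF}. We include a short proof of the variant that we need.

\begin{lemma}\label{lem:three}
Let $(u'_i)_{i\ge1}$ be a sequence in $R$, and let $V_I=\prod_{i\in I}(1+\eps_iu'_i)$. If $U_I(\alpha)$ commutes with $V_I$ whenever $|I|\le3$, then the sequence is compatible. If the sequence is compatible, then $U_I(\alpha)$ commutes with $V_I$ for all $I$.
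\end{lemma}

\begin{proof}
Abbreviate $U_I(\alpha)$ to $U_I$, and write $U_i$ and $V_i$ when $I=\{i\}$. The two products always commute when $|I|\le1$.

Now let $I$ have smallest element $i$ and largest element $k>i$, and put $M=I\setminus\{i,k\}$. Suppose that $U_J$ and $V_J$ commute for every proper subset $J$ of $I$, and write $K_J=V_J^{-1}U_J=U_JV_J^{-1}$. Then
\begin{align*}
V_I^{-1}U_I&=V_k^{-1}K_{I\setminus\{k\}}U_k=(V_k^{-1}U_i)\,K_M\,(V_i^{-1}U_k),\\
U_IV_I^{-1}&=U_iK_{I\setminus\{i\}}V_i^{-1}=(U_iV_k^{-1})\,K_M\,(U_kV_i^{-1}).
\end{align*}
Direct expansion gives
\[
V_k^{-1}U_i=U_iV_k^{-1}+\alpha\eps_i\eps_k[u_i,u'_k],\qquad
V_i^{-1}U_k=U_kV_i^{-1}-\alpha\eps_i\eps_k[u'_i,u_k].
\]
Using $\eps_i^2=\eps_k^2=0$, we obtain
\begin{equation}\label{eq:defect}
V_I^{-1}U_I-U_IV_I^{-1}=\alpha\eps_i\eps_k\bigl([u_i,u'_k]K_M-K_M[u'_i,u_k]\bigr).
\end{equation}

We have $K_\emptyset=1$ and $K_{\{j\}}=1+\eps_j(\alpha u_j-u'_j)$. Comparing coefficients, the vanishing of~\eqref{eq:defect} for $|I|=2$ and $|I|=3$ gives compatibility. Conversely, $K_M$ is a polynomial, with central coefficients, in the elements $u_j$ and $u'_j$ with $i<j<k$. So compatibility makes~\eqref{eq:defect} vanish, and the second statement follows by induction on $|I|$.
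\end{proof}

\subsection{Arbitrary regions}

In a general region, a single row may contain top contacts, free steps and bottom contacts. The products for different rows also involve different columns, so Lemma~\ref{lem:three} does not apply to them directly. We overcome this by inserting inverses.

Fix a region on $C$, and an integer $m$ with $T_i\le m$ for all $i$. For each integer $s$, let
\[
I_s=\{i:B_i\le s<T_i\},\qquad M_s=\{i:B_i<s<T_i\},\qquad D_s=\{i:B_i=s=T_i\}.
\]

\begin{lemma}\label{lem:rows}
For each $s$, at least one of $M_s$ and $D_s$ is empty. Moreover, $G_{T,B}(\alpha,\beta)$ is the coefficient of $\eps_C$ in
\begin{equation}\label{eq:rows}
\prod_{s=0}^m\Bigl(\Theta_s\,U_{I_s}(\beta)\,U_{I_s}(\alpha)\Bigr),
\qquad\text{where}\quad
\Theta_s=U_{M_s}(\alpha)^{-1}\,V_{M_s,s}\,U_{D_s}(\alpha\beta)\,U_{M_s}(\beta)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
If $i\in M_s$ and $j\in D_s$, then $B_i<B_j$ and $T_i>T_j$. This is impossible, since both boundaries are weakly increasing.

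Let $J_s=\{i:B_i<s=T_i\}$ and $L_s=\{i:B_i=s<T_i\}$. By monotonicity again, the columns that admit a step at height $s$ are, from left to right, those in $J_s$, those in $M_s\cup D_s$, and those in $L_s$. Thus, expanding
\[
\Gamma_s=U_{J_s}(\alpha)\,V_{M_s,s}\,U_{D_s}(\alpha\beta)\,U_{L_s}(\beta)
\]
selects a set of steps at height $s$ and multiplies their weights from left to right. Each top contact receives a factor $\alpha$, and each bottom contact a factor $\beta$. A path is a choice of exactly one step in each column. Hence $G_{T,B}(\alpha,\beta)$ is the coefficient of $\eps_C$ in $\Gamma_0\Gamma_1\cdots\Gamma_m$.

Since $I_{s-1}=J_s\cup M_s$ and $I_s=M_s\cup L_s$, we have
\[
U_{J_s}(\alpha)=U_{I_{s-1}}(\alpha)\,U_{M_s}(\alpha)^{-1},\qquad
U_{L_s}(\beta)=U_{M_s}(\beta)^{-1}\,U_{I_s}(\beta).
\]
Therefore $\Gamma_s=U_{I_{s-1}}(\alpha)\,\Theta_s\,U_{I_s}(\beta)$. Multiplying these expressions and using $I_{-1}=I_m=\emptyset$ gives~\eqref{eq:rows}.
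\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Clearly (i) implies (ii).

Assume (ii), and let $|I|\le3$. For $J\subseteq I$, the coefficient of $\eps_J$ in $U_I(\beta)U_I(\alpha)$ is the polynomial $G$ of the rectangle on $J$ between heights $0$ and $1$. The coefficient of $\eps_J$ in $U_I(\beta)V_{I,s}U_I(\alpha)$ is that of the rectangle between heights $s-1$ and $s+1$. So
\[
U_I(\beta)U_I(\alpha)=U_I(\alpha)U_I(\beta),\qquad
U_I(\beta)V_{I,s}U_I(\alpha)=U_I(\alpha)V_{I,s}U_I(\beta).
\]
Set $\beta=1$ in the first identity and $\beta=0$ in the second. Lemma~\ref{lem:three} then gives (iii).

Assume (iii). By Lemma~\ref{lem:three}, $V_{I,s}$ commutes with $U_I(\alpha)$, and hence with $U_I(\beta)$, for all $I$. The same lemma, applied to the compatible sequence $(\beta u_i)$ in $R[\beta]$, shows that $U_I(\alpha)$ commutes with $U_I(\beta)$. Thus $U_{I_s}(\beta)U_{I_s}(\alpha)$ is symmetric in $\alpha$ and $\beta$.

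Each $\Theta_s$ is symmetric too. If $M_s$ is empty, then $\Theta_s=U_{D_s}(\alpha\beta)$. Otherwise $D_s$ is empty, and the three remaining factors of $\Theta_s$ commute. So the product~\eqref{eq:rows} is symmetric, and (i) follows from Lemma~\ref{lem:rows}.
\end{proof}

\section{Corollaries and applications}\label{sec:applications}

\subsection{The Tutte polynomial}

By \cite[Theorem~5.4]{BMN}, the sum of $\gamma^{\ell(P)}\alpha^{b(P)}$ over $\P(T,B)$ is the Tutte polynomial of the lattice path matroid of the region, evaluated at $(\gamma,\alpha)$. The identity $F(1,\alpha;\gamma,1)=F(\alpha,1;\gamma,1)$ expresses it through statistics that refer to only one boundary.

\begin{cor}
The Tutte polynomial of the lattice path matroid of $\P(T,B)$, evaluated at $(\gamma,\alpha)$, equals
\[
\sum_{P\in\P(T,B)}\gamma^{\ell(P)}\alpha^{t(P)}(\alpha+\gamma-\alpha\gamma)^{e(T,P)}.
\]
\end{cor}

The case $\rho=\sigma=1$ of Theorem~\ref{thm:forced} shows exactly how far one can go without counting excursions.

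\begin{cor}
Let $\alpha,\beta,\gamma,\delta$ be nonzero elements of a field, with $(\alpha,\gamma)\ne(\beta,\delta)$. The sums of $\alpha^t\beta^b\gamma^\ell\delta^r$ and of $\alpha^b\beta^t\gamma^r\delta^\ell$ over $\P(T,B)$ agree for all boundaries if and only if $1\in\{\alpha,\gamma\}$ and $1\in\{\beta,\delta\}$.
\end{cor}

\subsection{Descent sets}

Let us check that Theorem~\ref{thm:ring} contains \cite[Theorem~3.1]{ER}. A \emph{run} of a finite set of columns is a maximal subset of consecutive integers. Let $R$ be the free abelian group on the triples $(I,D,H)$, where $I$ is a finite set of columns, $D\subseteq\{i:i,i+1\in I\}$, and $H$ assigns a word to each run of $I$. Define the product of $(I,D,H)$ and $(I',D',H')$ to be $0$ if $I$ meets $I'$, and otherwise to be
\[
\bigl(I\cup I',\ D\cup D'\cup\{i\in I':i+1\in I\},\ H''\bigr).
\]
Here each run of $I\cup I'$ is a union of runs of $I$ and $I'$, and $H''$ concatenates their words from left to right. This product is associative.

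Take $u_i=(\{i\},\emptyset,\text{empty word})$ and $u_{i,s}=(\{i\},\emptyset,s)$. Column $i+1$ is read before column $i$ exactly when $p_i>p_{i+1}$. So, on the columns $1,\dots,n$, the weight $\wt(P)$ records the descent set of $P$ and the sequence of heights of its free steps.

Let $(u'_i)$ be any of the sequences in condition~(iii). If $k>i+1$, both commutators $[u_i,u'_k]$ and $[u'_i,u_k]$ vanish. If $k=i+1$, then $u_iu'_k=u'_iu_k$ and $u'_ku_i=u_ku'_i$, and there is no $j$ between $i$ and $k$. Thus (iii) holds.

\subsection{Recording tableaux and inversions}

Now take $u_{i,s}=z_su_i$, where the $z_s$ are central variables. They record the multiset of heights of the free steps. Condition~(iii) reduces to $[u_j,[u_i,u_k]]=0$, that is,
\begin{equation}\label{eq:cubic}
u_ju_iu_k+u_ku_iu_j=u_ju_ku_i+u_iu_ku_j\qquad\text{for all }i<j<k.
\end{equation}
This relation is familiar from the theory of noncommutative Schur functions, and we borrow both of the following examples from there~\cite{FG,La,BF}.

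\begin{proof}[Proof of Theorem~\ref{thm:RSK}\,(i)]
Let $R$ be the algebra of the plactic monoid on $u_1,u_2,\dots$ over $\mathbb Z[z_1,z_2,\dots]$. For $i<j<k$, the Knuth relations $u_ju_iu_k=u_ju_ku_i$ and $u_ku_iu_j=u_iu_ku_j$ imply~\eqref{eq:cubic}.

We use three standard facts about RSK; see \cite[Sections~7.11, 7.13 and~A1.1]{St}. A word has the same recording tableau as its standardization, in which equal letters are numbered from left to right. The recording tableau of a permutation is the insertion tableau of its inverse. Two permutations are Knuth equivalent if and only if they have the same insertion tableau.

The list of the columns of $P$ in reading order is the inverse of the standardization of $p_1\dots p_n$. Hence $\wt(P)$ is the product of $z_{p_i}$ over the free steps, times the basis element of $R$ indexed by the recording tableau of $p_1\dots p_n$. Comparing coefficients in Theorem~\ref{thm:ring}\,(i) finishes the proof.
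\end{proof}

The next statement interpolates between descents ($d=1$) and inversions ($d=n$). The latter case is Theorem~\ref{thm:RSK}\,(ii).

\begin{cor}
Let $d\ge1$. The distribution of $(t,b)$ over $\PP(T,B)$ remains symmetric if one fixes simultaneously the set $\{i:p_i>p_{i+d}\}$, the number of pairs $i<j<i+d$ with $p_i>p_j$, and the multiset of heights of the free steps.
\end{cor}

\begin{proof}
Let $q,q_1,q_2,\dots$ be indeterminates. For $i<j$, put $q_{ij}=q$ if $j-i<d$, $q_{ij}=q_i$ if $j-i=d$, and $q_{ij}=1$ if $j-i>d$. Let $R$ be generated over $\mathbb Z[q,q_1,q_2,\dots,z_1,z_2,\dots]$ by the $u_i$, subject to $u_ju_i=q_{ij}u_iu_j$ for $i<j$. The ordered monomials in the $u_i$ form a basis of $R$.

The weight $\wt(P)$ equals $u_1\cdots u_n$, multiplied by $z_{p_i}$ for each free step and by $q_{ij}$ for each inversion. So it records exactly the data in the statement. The difference of the two sides of~\eqref{eq:cubic} is
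\[
(q_{ij}-q_{jk})(1-q_{ik})\,u_iu_ju_k.
\]
If $k-i>d$, then $q_{ik}=1$. Otherwise $q_{ij}=q_{jk}=q$. In both cases the difference vanishes, and Theorem~\ref{thm:ring} applies.
\end{proof}

\subsection{Two examples and a question}\label{sec:limits}

In Theorem~\ref{thm:RSK}, one cannot also fix the order in which the heights of the free steps occur.

For part~(i), let the boundaries have heights $0000$ and $3333$. The path $2312$ has $(t,b)=(1,0)$, descent set $\{2\}$ and free heights $212$. The only path with $(t,b)=(0,1)$ and the same descent set and free heights is $0212$. It has a weakly increasing subsequence of length three, while $2312$ does not, so the two recording tableaux differ.

For part~(ii), let the boundaries have heights $000$ and $233$, and let the free heights be $12$. The paths with $(t,b)=(1,0)$ are $212$, $132$ and $123$, with $1$, $1$ and $0$ inversions. Those with $(t,b)=(0,1)$ are $012$, $102$ and $120$, with $0$, $1$ and $2$ inversions.

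The involution of~\cite{ER} preserves the sequence of free heights. It therefore preserves neither the recording tableau nor the number of inversions. We leave open the problem of finding direct involutions that prove Theorem~\ref{thm:RSK}.

\begin{thebibliography}{99}

\bibitem{AY} A.~Adilzhan and D.~Yeliussizov, \emph{Flagged Hamel--Goulden formulas}, arXiv:2512.13265.

\bibitem{BF} J.~Blasiak and S.~Fomin, \emph{Noncommutative Schur functions, switchboards, and Schur positivity}, Selecta Math. (N.S.) \textbf{23} (2017), 727--766.

\bibitem{BF3} J.~Blasiak and S.~Fomin, \emph{Rules of Three for commutation relations}, J. Algebra \textbf{500} (2018), 193--220; arXiv:1608.05042.

\bibitem{BMN} J.~Bonin, A.~de Mier, and M.~Noy, \emph{Lattice path matroids: enumerative aspects and Tutte polynomials}, J. Combin. Theory Ser. A \textbf{104} (2003), 63--94.

\bibitem{De} E.~Deutsch, \emph{An involution on Dyck paths and its consequences}, Discrete Math. \textbf{204} (1999), 163--166.

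\bibitem{ER} S.~Elizalde and M.~Rubey, \emph{Symmetries of statistics on lattice paths between two boundaries}, Adv. Math. \textbf{287} (2016), 347--388; arXiv:1305.2206.

\bibitem{FG} S.~Fomin and C.~Greene, \emph{Noncommutative Schur functions and their applications}, Discrete Math. \textbf{193} (1998), 179--200.

\bibitem{GGL} P.~Galashin, D.~Grinberg, and G.~Liu, \emph{Refined dual stable Grothendieck polynomials and generalized Bender--Knuth involutions}, Electron. J. Combin. \textbf{23} (2016), Paper 3.14; arXiv:1509.03803.

\bibitem{GZ} A.~Gunna and P.~Zinn-Justin, \emph{Vertex models for canonical Grothendieck polynomials and their duals}, Algebr. Comb. \textbf{6} (2023), 109--162.

\bibitem{HJKSS} B.-H.~Hwang, J.~Jang, J.~S.~Kim, M.~Song, and U-K.~Song, \emph{Refined canonical stable Grothendieck polynomials and their duals}, Part~1, arXiv:2104.04251; Part~2, arXiv:2404.02483.

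\bibitem{IMS} S.~Iwao, K.~Motegi, and T.~Scrimshaw, \emph{Free fermions and canonical Grothendieck polynomials}, Algebr. Comb. \textbf{7} (2024), 245--274.

\bibitem{Ki} A.~N.~Kirillov, \emph{Notes on Schubert, Grothendieck and key polynomials}, SIGMA \textbf{12} (2016), Paper 034.

\bibitem{La} T.~Lam, \emph{Ribbon Schur operators}, European J. Combin. \textbf{29} (2008), 343--359.

\bibitem{LP} T.~Lam and P.~Pylyavskyy, \emph{Combinatorial Hopf algebras and $K$-homology of Grassmannians}, Int. Math. Res. Not. IMRN (2007), Art. ID rnm125.

\bibitem{St} R.~P.~Stanley, \emph{Enumerative combinatorics, Vol.~2}, Cambridge University Press, 1999.

\bibitem{Ye} D.~Yeliussizov, \emph{Duality and deformations of stable Grothendieck polynomials}, J. Algebraic Combin. \textbf{45} (2017), 295--344; arXiv:1601.01581.

\end{thebibliography}

\end{document}
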